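\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Prescribing Dirac eigenvalues by means of potentials]
{Prescribing Dirac eigenvalues by means of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dahl proved that on a closed spin manifold of dimension at least three
the non-zero Dirac eigenvalues in a bounded interval can be prescribed,
with multiplicity one, by the choice of metric. We give an elementary
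proof which uses no special holonomy, no bordism theory, no theorem on
generic metrics, and no surgery other than connected sums.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a closed Riemannian spin manifold the spectrum of the Dirac operator
$D$ consists of isolated real eigenvalues of finite multiplicity, and
one may ask how freely they move when the metric is varied. The
dimension $n$ imposes two algebraic restrictions, see
\cite[Sec.~1.7]{friedrich}. The spectrum is invariant under change of
sign unless $n \equiv 3 \pmod 4$, and the eigenspaces are quaternionic
if $n \equiv 2,3,4 \pmod 8$. Put $d_n = 2$ in the latter dimensions and
$d_n = 1$ in all others. The complex dimension of an eigenspace is then
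a multiple of $d_n$, and the eigenvalue is called \emph{simple} if this
dimension equals $d_n$.

The eigenvalue zero is also constrained by the index theorem. On a
connected manifold the resulting lower bound for its multiplicity is
attained \cite{adh}. In the opposite direction, Hitchin \cite{hitchin}
and B\"ar \cite{baer96} found metrics with harmonic spinors whenever
$n \equiv 0,1,3,7 \pmod 8$, $n \geq 3$. For the non-zero eigenvalues
Dahl \cite{dahl} proved the following.

\begin{thm}[Dahl] \label{main}
Let $M$ be a closed spin manifold of dimension $n \geq 3$, let $L>0$,
and let $\cL$ be a finite subset of $(-L,L) \setminus \{0\}$. If
$n \not\equiv 3 \pmod 4$, assume that $\cL = -\cL$. Then $M$ has a
Riemannian metric whose non-zero Dirac eigenvalues in $(-L,L)$ are
exactly the elements of $\cL$, each of them simple.
\end{thm}

The difficult step is to find a metric on $S^n$ with one simple
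eigenvalue, or one symmetric pair, much smaller than all the others.
Dahl starts from Berger spheres and from compact manifolds with
holonomy $\mathrm{SU}(2)$, $\mathrm{SU}(3)$, $\mathrm{SU}(5)$,
$\mathrm{G}_2$ and $\mathrm{Spin}(7)$, whose existence rests on theorems
of Yau and Joyce \cite{joyce}. He moves their harmonic spinors to the
sphere by means of spin bordism groups, the handle argument of Gromov
and Lawson \cite{gl}, and the surgery theorem of B\"ar and Dahl
\cite{bd}. Theorems on generic metrics \cite{maier,bd} then remove the
kernel.

The proof given here needs none of these results. Its idea is that a
rapid twisting of the metric has the effect of adding a zero order term
to $D$, and that Clifford multiplication by any real form of degree
$3,7,11,\dots$ can be produced in this way (Theorem \ref{absorb}). With
such a term we push one Killing spinor of the round sphere towards
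eigenvalue zero. The spheres are then attached to $M$ as in \cite{dahl}.
This requires a version with parameters of B\"ar's gluing theorem
\cite{baer96,baer97}, which we derive from a Hardy inequality. What we
quote is standard material: elementary perturbation theory, conformal
covariance, the spectrum of the round sphere, the table of Clifford
algebras, and Brouwer's fixed point theorem.

We have not found Theorem \ref{absorb} in the literature, but its
ingredients have precedents. Downes, Levitin and Vassiliev \cite{dlv}
used the same twist, at a fixed frequency, to shift the zero eigenvalue
of the flat $3$-torus. That fast oscillations generate commutators is
familiar from ordinary differential equations \cite{kj}. Fitting a
potential to a Killing spinor follows the zero modes of Loss and Yau
\cite{ly}, see also \cite{dm}, and in dimensions divisible by four we use
the domain wall mechanism of Jackiw and Rebbi \cite{jr}. For the Laplace
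operator the analogue of Theorem \ref{main} is due to Colin de
Verdi\`ere \cite{cdv}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $n \geq 3$, and orientations and spin structures are fixed.
Clifford multiplication satisfies $X^2 = -|X|^2$, and $\|\cdot\|$ is the
$L^2$-norm. Dimensions and multiplicities are counted over $\CC$, and
$N(T,I)$ is the number of eigenvalues of $T$ in $I$.

Following B\"ar, we call two self-adjoint operators with discrete
spectrum \emph{$(\Lambda,\epsilon)$-close} if $\pm\Lambda$ are
eigenvalues of neither, and their eigenvalues in $(-\Lambda,\Lambda)$ can
be matched bijectively with differences less than $\epsilon$. We call
$T$ a \emph{spectral limit} of a class of operators if, whenever
$\epsilon>0$ and $\pm\Lambda \notin \spec T$, some member of the class is
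$(\Lambda,\epsilon)$-close to $T$. By the triangle inequality, a spectral
limit of spectral limits is again one.

\begin{lemma} \label{limit}
Let $T$ and $T_k$ be self-adjoint operators on the $L^2$-spinors of a
closed manifold, all with domain $H^1$. Let $U_k$ be smooth endomorphisms
of the spinor bundle which tend uniformly to the identity. If
$T_kU_k \to T$ in the norm of operators $H^1 \to L^2$, then $T$ is a
spectral limit of the $T_k$.
\end{lemma}

\begin{proof}
The operators $(T_k+i)U_k$ converge to the isomorphism
$T+i \colon H^1 \to L^2$. Hence
$(T_k+i)^{-1} = U_k \bigl( (T_k+i)U_k \bigr)^{-1} \to (T+i)^{-1}$ in the
operator norm on $L^2$. It follows that the spectral projections converge
in norm for every bounded interval with end points outside $\spec T$
\cite[Thm.~VIII.23]{rs}, so their ranks are eventually equal.
\end{proof}

We use three standard facts about Dirac operators.
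\begin{itemize}
\item[(a)]
For a positive function $\rho$, the operator $D_{\rho^2 g}$ is unitarily
equivalent to $\rho^{-1/2} D_g \rho^{-1/2}$, by way of multiplication
with $\rho^{n/2}$ \cite{hitchin}.
\item[(b)]
The round unit sphere $S^q$, $q \geq 2$, has the eigenvalues
$\pm(q/2+j)$, $j = 0,1,\dots$. The eigenspaces for $\pm q/2$ consist of
the Killing spinors, that is, the solutions of
$\nabla_X \phi = \mp\frac12 X \cdot \phi$ \cite{baerspace}.
\item[(c)]
If $\epsilon > 0$ and $\pm\Lambda \notin \spec D_g$, then $D_{g'}$ is
$(\Lambda,\epsilon)$-close to $D_g$ for all $g'$ in a $C^1$-neighborhood
of $g$ \cite[Prop.~7.1]{baer96}.
\end{itemize}
In normal coordinates a metric is Euclidean up to $O(|x|^2)$. Cutting off
this error shows that every $C^1$-neighborhood contains metrics which are
\emph{somewhere flat}, meaning flat on a non-empty open set.

Let $g_Z$ be the product metric on $Z = \RR \times S^{n-1}$ and let $\nu$
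be the unit vector in the direction of $t \in \RR$. Then
\begin{equation} \label{cylinder}
D_{g_Z} = \nu\,(\partial_t + A),
\end{equation}
where $A$ is the Dirac operator of $S^{n-1}$ for the Clifford
multiplication $X \mapsto -\nu X$. For even $n$ the two half-spinor
bundles of $Z$ restrict to the spinor bundles of $S^{n-1}$ with its two
orientations.

The next lemma is the gluing theorem we need. We write $I^\epsilon$ for
the closed $\epsilon$-neighborhood of $I$.

\begin{lemma} \label{gluing}
Let $(Y,g)$ be a disjoint union of closed, somewhere flat spin
$n$-manifolds $M_0,\dots,M_m$, and let $\Lambda,\epsilon>0$. One can
remove small balls and join $M_1,\dots,M_m$ to $M_0$ by necks, keeping
the metric elsewhere, so that the connected sum $(\tilde Y,\tilde g)$ has
the following property. Let $f \colon Y \to [\frac12,2]$ and
$\tilde f \colon \tilde Y \to [\frac12,2]$ be any smooth functions which
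agree outside the balls and necks. Then the Dirac operators $T$ of
$f^{-2}g$ and $\tilde T$ of $\tilde f^{-2}\tilde g$ satisfy
\[
N(T,I) \leq N(\tilde T,I^\epsilon), \qquad
N(\tilde T,I) \leq N(T,I^\epsilon)
\]
for every closed interval or point $I \subset [-\Lambda,\Lambda]$.
\end{lemma}

\begin{proof}
For a compactly supported spinor $\psi$ on $Z$, (b) and \eqref{cylinder}
give $\|D_{g_Z}\psi\|^2 = \|\partial_t\psi\|^2 + \|A\psi\|^2
\geq (\frac{n-1}{2})^2\|\psi\|^2$. Suppose that $\rho = \rho(t)$
satisfies $|(\log\rho)'| \leq 1$. Since
$\rho^{-1/2}D_{g_Z}\rho^{-1/2}
= (D_{g_Z} + \frac12(\log\rho)'\nu)\rho^{-1}$, we get from (a) the Hardy
inequality
\begin{equation} \label{hardy}
\|D\phi\| \geq \tfrac{n-2}{2}\,\|\phi/\rho\|
\end{equation}
for compactly supported spinors on $(Z,\rho^2 g_Z)$.

Choose disjoint Euclidean balls of a small radius $r_0$, with $m$ of them
in $M_0$ and one in each other $M_i$. Let $\rho$ be the distance to the
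center in these balls, and $\rho = r_0$ outside them. The punctured balls
have the metric $\rho^2 g_Z$ with $\rho = e^t$. Fix a smooth convex
function $\beta$ with $\beta(t) = |t|-1$ for $|t| \geq 1$. For small $r$,
remove the concentric balls of radius $r$ and insert necks
$[-1,1] \times S^{n-1}$ with metric $\rho^2 g_Z$, where now
$\rho = re^{\beta(t)} \leq r$. This defines a smooth metric $\tilde g$.

By (a) we may take $T = f^{1/2}D_g f^{1/2}$, and likewise for $\tilde T$.
Apply \eqref{hardy} to $f^{1/2}\phi$ times a fixed cut-off function which
is supported in $\{\rho<r_0\}$ and equals $1$ on $\{\rho \leq r_0/2\}$.
As spinors vanishing near the centers are dense in $H^1$, we obtain
\begin{equation} \label{hardy2}
\|\phi/\rho\| \leq C\,(\|T\phi\| + \|\phi\|)
\end{equation}
for all smooth $\phi$ on $Y$, and the same for $\tilde T$ on $\tilde Y$.
The constant $C$ is independent of $r$, $f$ and $\tilde f$.

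Let $\chi$ be $0$ where $\rho \leq r$, $1$ where $\rho \geq \sqrt r$, and
linear in $\log\rho$ in between. Then
\[
1-\chi \leq \frac{\sqrt r}{\rho}, \qquad
|\nabla\chi| \leq \frac{2}{\rho\,|\log r|}.
\]
Let $\phi$ be a sum of eigenspinors of $T$ with eigenvalues in
$I = [\lambda-c,\lambda+c]$. Then $\chi\phi$ is an $H^1$-spinor on
$\tilde Y$, and
$(\tilde T-\lambda)(\chi\phi)
= \chi(T-\lambda)\phi + f\,\nabla\chi\cdot\phi$. By \eqref{hardy2},
\[
\|\chi\phi\| \geq (1-o(1))\|\phi\|, \qquad
\|(\tilde T-\lambda)(\chi\phi)\| \leq (c+o(1))\|\phi\|
\]
as $r \to 0$, uniformly in $I$, $f$, $\tilde f$ and $\phi$. For small $r$
the min-max principle for $(\tilde T-\lambda)^2$ gives the first
inequality. The second follows in the same way with $Y$ and $\tilde Y$
exchanged.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absorbing potentials into the metric}
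%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Clifford product of $p$ orthonormal vectors is self-adjoint with square
$1$ if $p \equiv 0,3 \pmod 4$, and skew-adjoint otherwise. By a
\emph{potential} we mean a smooth real differential form whose components
all have degree $\equiv 3 \pmod 4$. For any metric it acts on spinors as
a self-adjoint endomorphism.

\begin{thm} \label{absorb}
Let $(M,g)$ be a closed Riemannian spin manifold and let $V$ be a
potential. Then $D_g+V$ is a spectral limit of Dirac operators of
Riemannian metrics on $M$.
\end{thm}

\begin{proof}
Let $p$ be the highest degree occurring in $V$. The part of degree $p$ is
a finite sum of terms
\[
W = a^2\,dx^1 \wedge \dots \wedge dx^p,
\]
where $x^1,\dots,x^n$ are coordinates on a ball and $a$ is smooth with
compact support in that ball. To see this, use a partition of unity,
write each coefficient $h$ as $\frac14(\chi+h)^2 - \frac14(\chi-h)^2$ with
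a cut-off function $\chi$ equal to $1$ on the support of $h$, and permute
and reflect the coordinates.

We remove one such term $W$, and put $V_0 = V-W$. If $p \geq 7$ we show
that $D_g+V$ is a spectral limit of operators $D_g+V_0+W_k$, with
potentials $W_k$ of degree less than $p$. If $p=3$ we show that it is a
spectral limit of operators $D_{g_k}+V_0$. The theorem then follows by
induction on $p$ and on the number of terms.

Apply the Gram--Schmidt process to $dx^1,\dots,dx^n$. Let $e_1,\dots,e_n$
be the dual frame, with $e_1$ reversed if this is needed to make it
oriented. The function $\theta = x^1$ satisfies $e_j(\theta) = 0$ for
$j \geq 2$. Put $b = e_1(\theta)$. After $a$ is multiplied by a positive
function, $W$ acts as $a^2b\,e_1 \cdots e_p$.

In both cases we choose $u,v$ with $u^2 = v^2 = 1$ and $uv = -vu$, and put
\[
\Theta = u\cos k\theta + v\sin k\theta, \qquad
\Theta' = -u\sin k\theta + v\cos k\theta .
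\]
Then $\Theta^2 = 1$. The point is that the product
$\Theta\Theta' = -\Theta'\Theta = uv$ does not oscillate. We write
$\approx$ for equality up to $O(k^{-1/2})$ as $k \to \infty$, uniformly
for functions, and in the norm $H^1 \to L^2$ for operators.

First suppose $p \geq 7$. Take $u = e_2e_3e_4$ and $v = e_5 \cdots e_p$,
both of which anticommute with $e_1$, and set
\[
W_k = k^{1/2}ab\,\Theta', \qquad U_k = 1 + k^{-1/2}a\,e_1\Theta .
\]
The potential $W_k$ has degrees $3$ and $p-4$. When $U_k$ is
differentiated, all terms are $O(k^{-1/2})$ except the one in which the
derivative along $e_1$ falls on $k\theta$. Therefore
\begin{align*}
D_gU_k &\approx D_g + k^{1/2}ab\,e_1e_1\Theta' = D_g - W_k, \\
W_kU_k &= W_k + a^2b\,\Theta' e_1 \Theta = W_k + a^2b\,e_1uv = W_k + W .
\end{align*}
So $(D_g+V_0+W_k)U_k \approx D_g+V$, and Lemma \ref{limit} applies.

Next suppose $p=3$. Take the endomorphisms
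$u = \left(\begin{smallmatrix} 1&0\\0&-1 \end{smallmatrix}\right)$ and
$v = \left(\begin{smallmatrix} 0&1\\1&0 \end{smallmatrix}\right)$ of the
plane spanned by $e_2,e_3$. On this plane put
\[
G = \exp(\delta\Theta) = \cosh\delta + \Theta\sinh\delta,
\qquad \delta = a\sqrt{2/k},
\]
and extend $G$ by the identity to the orthogonal complement and to the
rest of $M$. Let $g_k$ be the metric for which
$G \colon (TM,g) \to (TM,g_k)$ is an isometry. We identify spinors having
the same components in the frames $(e_i)$ and $(Ge_i)$. Since $\det G=1$,
this identification is unitary.

Inserting Koszul's formula into the spinor connection gives, in any
oriented orthonormal frame with $[e_i,e_j] = \sum_l c_{ijl}e_l$,
\begin{equation} \label{frame}
D = \sum_i e_i \Bigl( \partial_{e_i} - \frac12\sum_j c_{ijj} \Bigr)
+ \frac14 \sum_{i<j<l} (c_{ijl}+c_{jli}+c_{lij})\,e_ie_je_l .
\end{equation}
The matrix $G-1$ and its derivatives along $e_2,\dots,e_n$ are
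$O(k^{-1/2})$. Passing to the frame $(Ge_i)$ therefore changes the
$c_{ijl}$ by $O(k^{-1/2})$, except that for $j,l \in \{2,3\}$ the
coefficient $c_{1jl} = -c_{j1l}$ also gains the entry $H_{lj}$ of
\[
H = G^{-1}\partial_{e_1}G \approx
kb\sinh\delta\,(\Theta'\cosh\delta - uv\sinh\delta).
\]
Here $\tr H = 0$ because $\det G = 1$. The matrix $\Theta'$ is symmetric
and $uv = \left(\begin{smallmatrix} 0&1\\-1&0 \end{smallmatrix}\right)$,
so $H_{32}-H_{23} \approx 2kb\sinh^2\delta \approx 4a^2b$. By
\eqref{frame},
\[
D_{g_k} \approx D_g - \tfrac12(\tr H)\,e_1
+ \tfrac14(H_{32}-H_{23})\,e_1e_2e_3 \approx D_g + W .
\]
The action of the fixed form $V_0$ changes by $O(k^{-1/2})$. Hence
$D_{g_k}+V_0 \approx D_g+V$, and Lemma \ref{limit} applies with $U_k=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing one eigenvalue on a sphere}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

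The spheres to be attached to $M$ come from the following proposition.
Apart from the flatness it is the statement Dahl obtains by bordism.

\begin{prop} \label{sphere}
Let $0<|l|<\Lambda$. There is a somewhere flat metric on $S^n$ whose only
Dirac eigenvalue in $[-\Lambda,\Lambda]$ is $l$, together with $-l$ if
$n \not\equiv 3 \pmod 4$. These eigenvalues are simple.
\end{prop}

By Theorem \ref{absorb} we are free to add a potential. For $n=3$ a
constant is a potential, and it suffices to shift the spectrum of the
round sphere. In higher dimensions there are too many Killing spinors,
and the potential has to single one out.

\begin{lemma} \label{killing}
Suppose $n \not\equiv 0 \pmod 4$. Let $D$ be the Dirac operator of the
round sphere $S^n$ and let $J = D/|D|$. There are a potential $P$ and
spaces of spinors $E_\pm$, on which $D = \pm n/2$ and $P = \pm1$, with the
following properties.
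\begin{itemize}
\item
If $n \equiv 1,2 \pmod 4$, both spaces have dimension $d_n$. If
$n \equiv 3 \pmod 4$, one has dimension $d_n$ and the other is zero, and
we may choose which.
\item
If $\psi \perp E_+ \oplus E_-$ and $0 \leq s \leq (n+1)/2$, then
\begin{equation} \label{gap}
\Re \bigl( (D-sP)\psi, J\psi \bigr) \geq \tfrac12\|\psi\|^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA \cong \Cl_n$ be the even part of the real Clifford algebra of
$\RR^{n+1}$, with the involution given by $e_i^* = -e_i$. It is a matrix
algebra over $\RR$, $\CC$ or $\HH$, or for $n \equiv 3 \pmod 4$ a sum of
two such algebras which are interchanged by conjugation with $e_1$. The
quaternions occur exactly when $d_n=2$ \cite[Ch.~I, \S\S3--5]{lm}.

The spinor bundle of $S^n \subset \RR^{n+1}$ is $S^n \times \Sigma$ for an
irreducible complex $\cA$-module $\Sigma$. A tangent vector $X$ at $x$
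acts as $xX$, and $\nabla_X = \partial_X - \frac12 xX$. By (b) the
eigenspaces of $D$ for $\pm n/2$ are
\[
K_+ = \{ x \mapsto \sigma : \sigma \in \Sigma \}, \qquad
K_- = \{ x \mapsto xe_1\sigma : \sigma \in \Sigma \}.
\]

We first find a minimal self-adjoint projection $Q \in \cA$ such that
\begin{equation} \label{null}
QxQ = 0 \quad \text{for all } x \in \RR^{n+1}.
\end{equation}
The number $n+1$ is $4$, $6$ or $7$ plus a non-negative multiple of $4$.
Take accordingly the first one, two or three of the monomials
\[
e_1e_2e_3e_4, \qquad e_1e_2e_5e_6, \qquad e_1e_3e_5e_7 .
\]
Split the remaining basis vectors into groups of four, and take the
product of each group as well. The monomials $\omega$ so obtained are
commuting self-adjoint involutions. Each has a factor which occurs in no
other, so the projection $Q_0 = \prod \frac12(1+\omega)$ is non-zero. Each
$e_j$ occurs in some $\omega$ and thus anticommutes with it, so
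$Q_0e_jQ_0 = Q_0\omega e_j\omega Q_0 = -Q_0e_jQ_0$. Any minimal projection
$Q \leq Q_0$ therefore satisfies \eqref{null}.

Put $Q_+ = Q$, $Q_-(x) = xQx^{-1}$ and $P = Q_+ - Q_-$. By \eqref{null} the
projections $Q_+$ and $Q_-$ are orthogonal to each other at every point.
To see that $P$ is a potential, expand $Q$ in an orthonormal basis
$x,X_1,\dots,X_n$. As $Q$ is even and self-adjoint, all its monomials have
degree divisible by $4$, and only those containing $x$ survive in $P(x)$.
They have the form
$xX_{i_1} \cdots X_{i_p} = (xX_{i_1}) \cdots (xX_{i_p})$ with
$p \equiv 3 \pmod 4$, as required.

The projection $Q_\pm$ preserves $K_\pm$, where it acts on $\sigma$ as $Q$
and as $e_1^{-1}Qe_1$ respectively. Put $E_\pm = Q_\pm K_\pm$, so that
$P = \pm1$ on $E_\pm$. A minimal projection has rank $d_n$ on $\Sigma$,
unless it lies in a summand of $\cA$ which acts by zero. This gives the
dimensions. For $n \equiv 3 \pmod 4$ we exchange them by replacing $Q$
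with $e_1^{-1}Qe_1$, which also satisfies \eqref{null}.

Finally let $\psi \perp E_+ \oplus E_-$ and write $\psi = \psi_+ + \psi_-$
with $J\psi_\pm = \pm\psi_\pm$. Since $D-sP$ is self-adjoint, the left
side of \eqref{gap} is the sum of the two numbers
$((|D| \mp sP)\psi_\pm,\psi_\pm)$. Write $\psi_\pm = \kappa+\eta$ with
$\kappa \in K_\pm$ and $\eta \perp K_\pm$. Then $\kappa \perp E_\pm$, so
$Q_\pm\kappa = 0$. From $\pm P \leq Q_\pm$ and (b) we get
\[
\bigl( (|D| \mp sP)\psi_\pm,\psi_\pm \bigr)
\geq \tfrac n2\|\kappa\|^2 + (\tfrac n2+1)\|\eta\|^2 - s\|Q_\pm\eta\|^2
\geq \tfrac12\|\psi_\pm\|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Put $\epsilon = |l|/(4\Lambda)$. It is enough to find a metric $g$ and a
potential $V$ on $S^n$ for which $T = D_g+V$ has the following property.
\begin{itemize}
\item[$(*)$]
The spectrum in $[-\frac14,\frac14]$ consists of $d_n$ eigenvalues in
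$(0,\epsilon)$ and $d_n$ eigenvalues in $(-\epsilon,0)$, except that for
$n \equiv 3 \pmod 4$ only those with the sign of $l$ are present.
\end{itemize}
Indeed, $(*)$ passes to all operators which are
$(\frac14,\epsilon')$-close to $T$ for a small $\epsilon'$. By Theorem
\ref{absorb} and (c), it then holds for the Dirac operator of a somewhere
flat metric. For this operator the $d_n$ small eigenvalues with the sign
of $l$ form one simple eigenvalue $\lambda$. Rescaling the metric
multiplies the spectrum by $l/\lambda > 4\Lambda$ and proves the
proposition.

First suppose $n \not\equiv 0 \pmod 4$. Take $T = D-sP$ on the round
sphere, with $s = (n-\epsilon)/2$. Then $T = \pm\epsilon/2$ on $E_\pm$,
and $\|T\psi\| \geq \frac12\|\psi\|$ on the orthogonal complement by
\eqref{gap}. So $(*)$ holds.

Now suppose $n \equiv 0 \pmod 4$. Apply Lemma \ref{killing} to the Dirac
operator $A$ of $S^{n-1}$, choosing $E_- = 0$. Then $E = E_+$ has
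dimension $d_{n-1} = d_n$. For large $R$ let $\rho \colon \RR \to (0,1]$ be
smooth, equal to $1$ on $[-R,R]$, and equal to $e^{-|t|}$ for large $|t|$.
The metric $g = \rho^2 g_Z$ extends over two poles to a metric on $S^n$
which is conformal to the round one. Put
\[
V = -s(t)P, \qquad
s(t) = \begin{cases} n/2, & -R \leq t \leq 0, \\
0, & \text{otherwise.} \end{cases}
\]
It suffices to check $(*)$ for this discontinuous $V$. For $s$ is a limit
in $L^n$ of smooth functions supported in $[-R,0]$, and Lemma \ref{limit}
applies because $H^1 \subset L^{2n/(n-2)}$.

The operator $T$ interchanges the half-spinor bundles. Let $B$ be its
restriction to the one which gives the spinor bundle of $S^{n-1}$ used
above. The pull-back of an odd form on $S^{n-1}$ acts as $\nu$ times its
action on $S^{n-1}$. So by (a) and \eqref{cylinder} we have, on $L^2(Z)$,
\[
B = \nu\,\rho^{-1/2} F \rho^{-1/2}, \qquad F = \partial_t + A - s(t)P .
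\]
Write $\psi = \rho^{-1/2}\phi = y+\eta$ with $y(t) \in E$ and
$\eta(t) \perp E$. The operator $F$ respects this splitting, and
$Fy = y'+wy$, where $w = -\frac12$ on $[-R,0]$ and $w = \frac{n-1}{2}$
elsewhere.

If $\phi$ vanishes near the poles, take the scalar product of $F\psi$ with
$\sgn(w)y + J\eta$, a spinor with the same norm as $\psi$. Using
$\Re(\partial_t\eta,J\eta) = 0$, the estimate \eqref{gap} and
$|w| \geq \frac12$, we find
\[
\|F\psi\|\,\|\psi\| \geq \tfrac12\|\psi\|^2 + |y(-R)|^2 - |y(0)|^2 .
\]
Since $\rho \leq 1$, this shows that
\begin{equation} \label{lower}
\|B\phi\| \geq \tfrac12\|\phi\| \quad \text{if } y(0) = 0 .
\end{equation}
Cutting off near the poles by functions of $t$ extends \eqref{lower} to
all $\phi \in H^1(S^n)$ with $y(0)=0$. By the min-max principle $B$ has at
most $d_n$ singular values below $\frac12$.

The solutions of $y'+wy = 0$ are $y(t) = \exp(-\int_0^t w)\,y(0)$. On
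$[-R,R]$ they satisfy $|y(t)| \leq e^{-|t|/2}|y(0)|$. Cutting them off in
$R-1 \leq |t| \leq R$ gives a $d_n$-dimensional space on which
$\|B\phi\| \leq Ce^{-R/2}\|\phi\|$, with $C$ independent of $R$. So for
large $R$ there are $d_n$ singular values below $\epsilon$.

It remains to see that $B$ is invertible. If $B\phi = 0$, then $y$ is one
of the solutions just described. Unless $y(0)=0$, the spinor
$\rho^{1/2}y$ grows like $e^{(n-2)|t|/2}$ as $t \to -\infty$ and is not in
$L^2$. Hence $y(0) = 0$, and $\phi = 0$ by \eqref{lower}. Moreover $B$ has
index zero, since $D_g$ is invertible by (a) and (b) and
$V \colon H^1 \to L^2$ is compact. Thus $B$ is invertible. The eigenvalues
of $T$ are the singular values of $B$ and their negatives, so $(*)$ holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

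This last step, including the use of a metric with smallest possible
kernel, follows \cite{dahl}. We phrase the degree argument given there as
a fixed point argument.

\begin{proof}[Proof of Theorem \ref{main}]
Let $l_1,\dots,l_m$ be the elements of $\cL$ if $n \equiv 3 \pmod 4$, and
the positive elements of $\cL$ otherwise. Statements in square brackets
refer to the second case only.

Let $h$ be the least dimension of $\ker D$ among all metrics on $M$. By
(c) it is attained by a somewhere flat metric. Scale this metric so that
it has no non-zero eigenvalue in $[-4L,4L]$, and call the result $M_0$.
If $m=0$ we are done. Otherwise let $M_i$ be the sphere given by
Proposition \ref{sphere} for $l = l_i$ and $\Lambda = 4L$.

Choose $\delta \in (0,\frac12)$ so small that, with
$\epsilon = \delta\min|l_i|$, the intervals
\[
I_0 = [-\epsilon,\epsilon], \qquad
I_i = \{ tl_i : |t-1| \leq 2\delta \} \qquad [\text{and } -I_i]
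\]
are pairwise disjoint and lie in $(-L,L)$. Apply Lemma \ref{gluing} with
this $\epsilon$ and with $\Lambda = L$. As a spin manifold the connected
sum $\tilde Y$ is $M$. For $\tau$ in the cube $[1-\delta,1+\delta]^m$ let
$f_\tau$ be $1$ on $M_0$ and $\tau_i$ on $M_i$. Define $\tilde f_\tau$ by
interpolating between these constants along the necks with fixed cut-off
functions. Let $T_\tau$ and $\tilde T_\tau$ be the corresponding Dirac
operators.

In $[-2L,2L]$ the spectrum of $T_\tau$ consists of $0$ with multiplicity
$h$ and of the numbers $\tau_il_i$ [and $-\tau_il_i$] with multiplicity
$d_n$. By the first inequality of Lemma \ref{gluing}, $\tilde T_\tau$ has
at least $h$ eigenvalues in $I_0$. It also has at least $d_n$ within
distance $\epsilon$ of each $\tau_il_i$ [and $-\tau_il_i$], and these lie
in $I_i$ [and $-I_i$]. By the second inequality, with $I = [-L,L]$, these
numbers are exact and there are no further eigenvalues in $[-L,L]$.

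The $h$ eigenvalues in $I_0$ vanish by the definition of $h$. The $d_n$
eigenvalues in $I_i$ form one simple eigenvalue $\lambda_i(\tau)$ [and
those in $-I_i$ form $-\lambda_i(\tau)$]. By (c) it depends continuously
on $\tau$, and $|\lambda_i(\tau)/l_i - \tau_i| \leq \delta$. Hence
\[
\tau \longmapsto \bigl( 1 + \tau_i - \lambda_i(\tau)/l_i \bigr)_{i=1}^m
\]
is a continuous map of the cube to itself. By Brouwer's theorem it has a
fixed point $\tau$. There $\lambda_i(\tau) = l_i$ for all $i$, so
$\tilde f_\tau^{-2}\tilde g$ is the required metric.
\end{proof}

Dahl conjectures in \cite{dahl} that multiplicities can be prescribed as
well, and Nowaczyk \cite{nowaczyk} has produced multiple eigenvalues for
$n \equiv 0,6,7 \pmod 8$. The argument above has only one parameter for
each eigenvalue and does not settle this conjecture.

\end{document}
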